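\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\cp}{\mathsf{cap}}
\newcommand{\En}{\mathsf{en}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\Po}{\mathsf{Po}}

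\begin{document}

\title[A sharp threshold for hyperbolic $k$-nearest neighbor balls]
{A sharp threshold in the large deviations\\ of hyperbolic $k$-nearest neighbor balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F10. Secondary 51M10, 60D05, 60G55, 60G70.}
\keywords{capacity, condensation, hyperbolic space, large deviation principle, nearest neighbor balls, Poisson point process.}

\begin{abstract}
We determine when the volumes of large $k$-nearest neighbor balls of a stationary Poisson process in hyperbolic space have Poissonian large deviations, allowing $k$ to grow at any rate. Let $p\to0$ be the probability that such a volume exceeds a given threshold, and let $u\to\infty$ be the expected number of exceedances in the sampling window. If $\log\min\{\sqrt k,u\}=o(\log(1/p))$, then the exceedances satisfy a large deviation principle governed by the relative entropy, whatever the shape of the window. For geodesic balls and for the windows studied by Hirsch, Otto, Owada and Th\"ale, this condition is also necessary. For these windows we find the exact logarithmic asymptotics of the upper tail of the number of exceedances above, at and below the threshold. The proof rests on a capacity bound for joint exceedance probabilities.
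\end{abstract}
\maketitle

\section{Introduction}

Rare local events in a spatial Poisson process tend to form an approximate Poisson process themselves. This approximation need not extend to large deviations, because it may be cheaper to produce many such events in one place than to produce them separately. Localization of this kind governs, for example, the upper tail of the edge count in a random geometric graph \cite{CH}.

Large deviation principles (LDPs) for geometric functionals in the thermodynamic regime go back to \cite{GZ,SY}. For large $k$-nearest neighbor (kNN) balls on the flat torus, Hirsch, Kang and Owada \cite{HKO} proved an LDP whose rate function is the relative entropy. Their blocking method has recently been applied to component counts \cite{HO}.

In hyperbolic space, Otto and Th\"ale \cite{OT} proved a Poisson limit theorem for large kNN balls centered in a growing geodesic ball. Hirsch, Otto, Owada and Th\"ale \cite{HOOT} then obtained the LDP for the windows $[0,1]^{d-1}\times[e^{-\la},\infty)$ of the half-space model, which can be cut into almost independent congruent columns. To our knowledge, this is the strongest result on the problem so far. In \cite{HKO,HOOT,OT} the order $k$ is fixed. Growing degree thresholds have been studied in the Euclidean setting at the level of distributional limits; see, for instance, \cite{Ots}.

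We remove the restrictions on both the window and $k$, and we locate the point at which the LDP breaks down. Everything depends on the ratio of $\log(1/p)$ to $\log\min\{\sqrt k,u\}$, where $p$ is the exceedance probability and $u$ is the mean number of exceedances. If this ratio diverges, the LDP holds for all Borel windows. For geodesic balls and the windows of \cite{HOOT}, it fails otherwise. When the ratio has a positive finite limit, the upper-tail rate function becomes linear beyond an explicit point. When the ratio tends to zero, the speed changes as well.

Our proofs do not use blocks. The main tool is a H\"older-type inequality that bounds the probability of simultaneous exceedances by $p$ raised to a capacity. It is a Poisson counterpart of a Gaussian inequality of Chen, Dafnis and Paouris \cite{CDP}, and we prove it by semigroup interpolation in the manner of \cite{CLL}. As in the restricted hypercontractivity of \cite{NPY}, the argument relies on monotonicity. Capacities play a similar role for high excursions of Gaussian fields \cite{AMS}. We combine this inequality with an isocapacitary estimate to bound high moments, encoding dense configurations by small subsets as in the container method \cite{KW}. High moments are also the route to localized upper tails in \cite{HMS}.

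Section \ref{sec:mod} contains the model and the results. In Section \ref{sec:out} we deduce the results from three propositions, which are proved in Sections \ref{sec:mom}, \ref{sec:lap} and \ref{sec:low}.

\section{Model and main results}\label{sec:mod}

Fix $d\ge2$ and put $h:=d-1$. We use the half-space model $\HH^d=\R^h\times(0,\infty)$. Points are written as $x=(\bar x,y)$, and $y$ is called the height of $x$. The volume element is $\mathrm dx=y^{-d}\dd\bar x\dd y$, the volume of a set $A$ is denoted by $|A|$, and the distance is given by
\begin{equation}\label{eq:dist}
2\cosh\dist(x,x')=\frac{\|\bar x-\bar x'\|^2+y^2+y'^2}{yy'}.
\end{equation}
Let $\kappa_j$ be the volume of the unit ball in $\R^j$. The closed hyperbolic ball $B_r(x)$ has volume
\begin{equation}\label{eq:vol}
|B_r|=d\kappa_d\int_0^r\sinh^ht\dd t\sim\frac{d\kappa_d}{h2^h}\,e^{hr},\qquad r\to\infty.
\end{equation}

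Let $\PP$ be a Poisson process on $\HH^d$ whose intensity measure is the volume. For a locally finite set $\om$, let $V_k(x,\om)$ be the volume of the smallest closed ball around $x$ that contains at least $k$ points of $\om\sm\{x\}$. For each $\la>0$ we are given a Borel set $W_\la\su\HH^d$ of finite volume, an integer $k_\la\ge1$ and a threshold $v_\la>0$. We write $\Po(v)$ for a Poisson variable with mean $v$. Our only standing assumption is that exceedances are rare but numerous:
\begin{equation}\label{eq:stand}
p_\la:=\P\big(\Po(v_\la)\le k_\la-1\big)\to0,\qquad u_\la:=|W_\la|\,p_\la\to\infty,\qquad\la\to\infty.
\end{equation}
Choose any numbers $\theta_\la\sim1-(k_\la-1)/v_\la$ and define the mark
\[
M(x,\om):=\theta_\la\big(V_{k_\la}(x,\om)-v_\la\big).
\]
Fix $s_0\in\R$ and let $E_0:=[s_0,\infty)$. We study
\[
\xi_\la:=\sum_{x\in\PP\cap W_\la}\one\{M(x,\PP)\ge s_0\}\,\delta_{M(x,\PP)},\qquad
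N_\la:=\#\{x\in\PP\cap W_\la: M(x,\PP)>0\}.
\]
By the Mecke equation, $\E N_\la=u_\la$.

Let $\M(E_0)$ be the space of finite measures on $E_0$ with the weak topology, and let $\tau(\mathrm ds):=e^{-s}\dd s$. The relative entropy is
\[
H(\mu|\tau):=\int_{E_0}\log\frac{\mathrm d\mu}{\mathrm d\tau}\dd\mu-\mu(E_0)+\tau(E_0)
\]
if $\mu\ll\tau$, and $H(\mu|\tau):=\infty$ otherwise. LDPs are understood as in \cite[Section 1.2]{DZ}. The decisive parameter is
\[
\zeta_\la:=\frac{\log(1/p_\la)}{\gamma_d\log\min\{\sqrt{k_\la},u_\la\}},\qquad\text{where}\qquad
\gamma_d:=\frac{2^d\kappa_{d-1}^2}{d(d-1)\kappa_d},
\]
with $\zeta_\la:=\infty$ if $k_\la=1$. For example, $\gamma_2=8/\pi$ and $\gamma_3=\pi$.

\begin{theorem}[LDP for arbitrary windows and growing $k$]\label{thm:ldp}
Assume \eqref{eq:stand} and $\zeta_\la\to\infty$. Then $\xi_\la/u_\la$ satisfies an LDP on $\M(E_0)$ with speed $u_\la$ and rate function $H(\,\cdot\,|\tau)$.
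\end{theorem}

If $k$ is fixed, then $\zeta_\la\to\infty$ automatically, we may take $\theta_\la=1$, and $u_\la\sim|W_\la|e^{-v_\la}v_\la^{k-1}/(k-1)!$. The choice $W_\la=[0,1]^h\times[e^{-\la},\infty)$ therefore gives \cite[Theorem 2.1]{HOOT}, where the factor $1/(k-1)!$ is placed in $\tau$ instead of $u_\la$.

For the converse, the windows must leave room for a cluster of exceedances. We call them \emph{thick} if, for all $K,T>1$ and all sufficiently large $\la$, the set $W_\la$ contains an isometric copy of $[0,(Ku_\la)^{1/h}]^h\times[1,T]$. Since $u_\la=o(|W_\la|)$, the windows of \cite{HOOT} are thick: they are isometric to $[0,e^\la]^h\times[1,\infty)$. Geodesic balls are thick too. Indeed, by \eqref{eq:dist}, the ball $B_R((0,e^R/2))$ contains $\{\|\bar x\|\le e^R/3\}\times[1,T]$ for large $R$.

For $q>1$ and $\zeta\in(0,\infty]$, put
\[
I_\zeta(q):=\begin{cases}q\log q-q+1&\text{if }q\le1+\zeta,\\ q\log(1+\zeta)-\zeta&\text{if }q>1+\zeta.\end{cases}
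\]

\begin{theorem}[Upper tail in all regimes]\label{thm:tail}
Assume \eqref{eq:stand} and fix $q>1$. Then
\begin{equation}\label{eq:tail}
\log\P(N_\la\ge qu_\la)\le-(1+o(1))\,u_\la I_{\zeta_\la}(q).
\end{equation}
If the windows are thick, then $\log\P(N_\la\ge qu_\la)\sim-u_\la I_{\zeta_\la}(q)$.
\end{theorem}

\begin{corollary}[Sharp threshold]\label{cor:iff}
Assume \eqref{eq:stand} and let the windows be thick. Then the LDP of Theorem \ref{thm:ldp} holds if and only if $\zeta_\la\to\infty$.
\end{corollary}

To illustrate, suppose that $k_\la\to\infty$, that $u_\la\ge\sqrt{k_\la}$ and that the windows are thick. By Lemma \ref{lem:poi} below, the LDP then holds exactly when
\[
\frac{v_\la-k_\la}{\sqrt{k_\la\log k_\la}}\to\infty.
\]
If $v_\la=k_\la+\sqrt{ck_\la\log k_\la}$, then $\zeta_\la\to c/\gamma_d$, so the upper tail is Poissonian up to $q=1+c/\gamma_d$ and linear afterwards. If $\zeta_\la\to0$, then $\log\P(N_\la\ge qu_\la)\sim-(q-1)\zeta_\la u_\la$. In the linear range, the lower bound comes from a slight thinning of $\PP$ that turns almost all points of one box into exceedances. For bounded $\zeta_\la$, we do not determine the lower tail or the large deviations of the marks.

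From now on we drop the index $\la$ and assume that $\la$ is large. We write
\[
L:=\log(1/p),\qquad\ell:=\log\min\{\sqrt k,u\},
\]
so that $\zeta=L/(\gamma_d\ell)$, and we define $r$ by $|B_r|=v$. Positive constants $c,C$ may change from line to line. They may depend on fixed parameters, but not on $\la$. A family of events is \emph{negligible} if $u^{-1}$ times the logarithm of its probability tends to $-\infty$. Finite sets are identified with their counting measures.

\section{Proof outline}\label{sec:out}

We work with the set of locations at which a point would be an exceedance,
\[
\EE(\om):=\{x\in W:M(x,\om)>0\},\qquad\EE:=\EE(\PP).
\]
Thus $x\in W\sm\PP$ belongs to $\EE$ if and only if $\PP(B_r(x))\le k-1$. For $z>0$, define a measure $\Pi_z$ on the finite subsets of $W$ by
\[
\int F\dd\Pi_z:=\sum_{n\ge0}\frac{z^n}{n!}\int_{W^n}F(\{x_1,\dots,x_n\})\dd x_1\cdots\mathrm dx_n.
\]
The \emph{$\sigma$-components} of a finite set $\om$ are the components of the graph that joins points at distance at most $\sigma$. Their number is denoted by $\cc_\sigma(\om)$. The following estimate is the core of the paper.

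\begin{proposition}[Moment bound]\label{pr:mom}
Fix $K>0$ and $\alpha\in(0,1]$. Let $z=z_\la>0$ be bounded with $\limsup z/\zeta<1$, and let $\sigma=o(L)$. Then
\begin{equation}\label{eq:mom}
\int\one\{\#\om\le Ku\}\,\alpha^{\cc_\sigma(\om)}\,\P(\om\su\EE)\,\Pi_z(\mathrm d\om)\le e^{(\alpha+o(1))zu}.
\end{equation}
\end{proposition}

By the multivariate Mecke equation \cite[Theorem 4.4]{LP}, the left-hand side equals
\begin{equation}\label{eq:mecke}
\E\sum_{\om\su\PP\cap W,\ \#\om\le Ku}z^{\#\om}\alpha^{\cc_\sigma(\om)}\one\{\om\su\EE(\PP\sm\om)\}.
\end{equation}
Deleting points cannot decrease a mark. Hence the case $\alpha=1$ gives
\begin{equation}\label{eq:mom1}
\E\sum_{n\le Ku}z^n\binom Nn\le\E\sum_{n\le Ku}\frac{(z|\EE|)^n}{n!}\le e^{(1+o(1))zu}.
\end{equation}

\begin{proposition}[Truncated Laplace functionals]\label{pr:lap}
Suppose that $\zeta\to\infty$. Let $f\colon\R\to\R$ be Lipschitz, zero on $(-\infty,1]$ and constant near $+\infty$. Put $S_f:=\sum_{x\in\PP\cap W}f(M(x,\PP))$. Then, for every sufficiently large $K$,
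\[
u^{-1}\log\E\big[e^{S_f}\one\{N\le Ku\}\big]\to\int(e^f-1)\dd\tau.
\]
\end{proposition}

\begin{proposition}[Lower bound for moments]\label{pr:low}
Suppose that the windows are thick and that $\zeta$ converges to a limit in $[0,\infty)$. Fix $q>1$ and put $z:=\min\{\zeta,q-1\}$. Then there are integers $n\sim quz/(1+z)$ such that $z^n\,\E\binom Nn\ge e^{(1-o(1))zu}$.
\end{proposition}

We also need some facts about Poisson tails. For $0\le t\le1$, let
\[
\psi(t):=t+(1-t)\log(1-t)=\sum_{j\ge2}\frac{t^j}{j(j-1)}.
\]

\begin{lemma}[Poisson tails]\label{lem:poi}
Locally uniformly in $s\in\R$, we have $\P(\Po(v+s/\theta)\le k-1)\sim e^{-s}p$. Moreover, $\max_{j\le k-1}\P(\Po(v)=j)\sim\theta p$, $L\asymp\theta^2v$ and $k\le v\le C(k+L)$. If $\theta\to0$, then $L\sim\theta^2v/2$.
\end{lemma}

\begin{proof}
We may take $\theta=1-(k-1)/v$. We have $p=\int_v^\infty\varphi$ for the Gamma density $\varphi(t)=t^{k-1}e^{-t}/(k-1)!$. Thus $p\to0$ forces $(v-k)/\sqrt k\to\infty$, and hence $\theta^2v\to\infty$. The ratio
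\[
\varphi(v+s/\theta)/\varphi(v)=\big(1+s/(\theta v)\big)^{k-1}e^{-s/\theta}
\]
is at most $e^{-s}$ and converges to $e^{-s}$. Since $\max_{j\le k-1}\P(\Po(v)=j)=\varphi(v)$, dominated convergence gives the first two claims. Stirling's formula now yields $L=v\psi(\theta)+\log(\theta\sqrt k)+O(1)$, where $1/2\le\theta\sqrt k\le\theta\sqrt v$. As $\theta^2/2\le\psi(\theta)\le\theta^2$, we get $L\sim v\psi(\theta)$. Finally, $v\le2k$ if $\theta\le1/2$, and $v\le CL$ otherwise.
\end{proof}

Consequently, for fixed $s$, we may \emph{shift the threshold} from $v$ to $v+s/\theta$ while keeping $\theta$. This translates the marks by $-s$, multiplies $p$ and $u$ by $e^{-s}+o(1)$, and changes $L$ and $\ell$ by $O(1)$. It preserves thickness, divergence of $\zeta$ and boundedness of $\zeta$.

\begin{proof}[Proof of \eqref{eq:tail}]
Let $z:=\min\{\zeta,q-1\}$. Then $I_\zeta(q)=q\log(1+z)-z\asymp z$. For $\beta\in(0,1)$, apply \eqref{eq:mom1} with $K=q+1$ and with $(1-\beta)z$ in place of $z$. This gives
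\[
\P(N\ge qu)\,\big(1+(1-\beta)z\big)^{qu}\le e^{(1+o(1))zu}.
\]
Since $\beta$ is arbitrary, \eqref{eq:tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
We claim that there are events $\Omega_\la$ with negligible complements such that, for all bounded continuous $f$ on $E_0$,
\begin{equation}\label{eq:lap}
u^{-1}\log\E\big[e^{\int f\dd\xi}\,\big|\,\Omega_\la\big]\to\int_{E_0}(e^f-1)\dd\tau.
\end{equation}
By shifting the threshold, it suffices to prove this for $s_0=2$. Consider the countably many functions as in Proposition \ref{pr:lap} that are piecewise linear with rational nodes and values. By a diagonal argument, the proposition holds for all of them with a common $K=K_\la\to\infty$. The complement of $\Omega_\la:=\{N\le K_\la u\}$ is negligible by \eqref{eq:tail}. A general $f$, extended by zero, lies between two of these functions $f^-\le f^+$ with $\int(e^{f^+}-e^{f^-})\dd\tau$ arbitrarily small. This proves \eqref{eq:lap}.

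Regard $\xi/u$ as a measure on the compact space $[s_0,\infty]$. Its conditional laws are exponentially tight, by \eqref{eq:lap} with $f=1$. The limit in \eqref{eq:lap} is finite and G\^ateaux differentiable. By \cite[Corollary 4.6.14]{DZ}, these properties imply the LDP with the Legendre transform of the limit as rate function. This transform is $H(\,\cdot\,|\tau)$. It is infinite on measures that charge $\infty$, so the LDP restricts to $\M(E_0)$ by \cite[Lemma 4.1.5]{DZ}. The conditioning can be dropped because $\Omega_\la^c$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Only the lower bound for thick windows remains. By passing to subsequences, we assume that $\zeta$ converges in $[0,\infty]$. If the limit is infinite, we apply Theorem \ref{thm:ldp} with $s_0=0$ and contract to the total mass. Otherwise, take $z$ and $n$ from Proposition \ref{pr:low}. Note that $n\asymp zu\to\infty$, because $\zeta\ge L/(\gamma_d\log u)$.

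Put $b_m(j):=z^m\binom jm$. Applying \eqref{eq:mom1} with $(1-\beta)z$ and letting $\beta\downarrow0$, we obtain
\[
\max_{m\le2n}\E\,b_m(N)\le e^{(1+o(1))zu}.
\]
Fix a small $\eps>0$. The ratio $b_{m+1}(j)/b_m(j)=z(j-m)/(m+1)$ is at least $1+c$ if $j\ge(1+\eps)qu$ and $n\le m\le(1+\eps/2)n$. It is at most $1-c$ if $n\le j\le(1-\eps)qu$ and $(1-\eps/2)n\le m<n$. Comparing $b_n$ with $b_m$ at the far ends of these two ranges of $m$ gives
\[
\E\big[b_n(N)\one\{|N-qu|>\eps qu\}\big]\le2e^{-cn}e^{(1+o(1))zu}=o\big(\E\,b_n(N)\big).
\]
Since $b_n(j)\le(1+z)^j$, we conclude that
\[
\log\P\big(N\ge(1-\eps)qu\big)\ge-uI_\zeta(q)-(\eps q+o(1))zu.
\]
Now replace $q$ by $q/(1-\eps)$. As $\partial_qI_\zeta(q)=\log(1+z)$, this changes $I_\zeta(q)$ by a factor $1+O(\eps)$, uniformly in $\zeta$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Sufficiency is Theorem \ref{thm:ldp}. For necessity, shift the threshold so that $s_0=0$. The LDP then implies $\limsup u^{-1}\log\P(N\ge qu)\le-I_\infty(q)$ for all $q>1$. If $\zeta$ is bounded along a subsequence, this contradicts Theorem \ref{thm:tail} for large $q$.
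\end{proof}

We close the section with two geometric lemmas. By \eqref{eq:dist}, the section of $B_b((\bar x,y))$ at height $y'\in[ye^{-b},ye^b]$ is a Euclidean ball around $\bar x$ with squared radius
\begin{equation}\label{eq:sec}
(ye^b-y')(y'-ye^{-b})\le yy'e^b.
\end{equation}
Put
\[
\rho_0(x,x'):=\frac{|B_r(x)\cap B_r(x')|}v,\qquad c_d:=\frac{2^d\kappa_h}{d\kappa_d}=\frac{h\gamma_d}{\kappa_h}.
\]
Part (ii) of the next lemma is a special case of the endpoint Kunze--Stein estimate \cite{Ion}.

\begin{lemma}[Overlap of balls]\label{lem:geo}
Let $b,T>0$.
\begin{enumerate}
\item[(i)] The part of $B_b((\bar x,y))$ at heights at least $Ty$ has volume at most $\frac{2\kappa_h}h(e^b/T)^{h/2}$.
\item[(ii)] For Borel sets $A,A'$ of finite volume,
\[
\int_A\int_{A'}\one\{\dist(x,x')\le b\}\dd x'\dd x\le Ce^{hb/2}\sqrt{|A||A'|}.
\]
\item[(iii)] Uniformly in $x,x'$, with $s=\dist(x,x')$,
\[
\rho_0(x,x')\le(c_d+o(1))e^{-hs/2}\qquad\text{and}\qquad\rho_0(x,x')\le1-c\min\{s,1\}.
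\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by integrating \eqref{eq:sec}. For (ii), distinguish whether $y'\ge Ty$ or not. By (i), the integral is at most $Ce^{hb/2}(|A|T^{-h/2}+|A'|T^{h/2})$, and we optimize over $T$.

For (iii), we may assume $x=(0,1)$ and $x'=(0,e^s)$. Then $B_r(x')$ lies at heights at least $e^{s-r}$, so (i) and \eqref{eq:vol} give the first bound. For the second, put $s_1:=\min\{s,1\}$. Consider the points $x''$ with $t:=\dist(x,x'')\in(r-\log(1+s_1/4),r]$ that form an angle of at least $2\pi/3$ with $x'$ at $x$. They fill a volume of at least $cs_1v$. They lie outside $B_r(x')$, since the law of cosines gives $\cosh\dist(x',x'')\ge(1+s_1/4)\cosh t>\cosh r$.
\end{proof}

The second lemma is the source of the sharp constant.

\begin{lemma}[Isocapacitary estimate]\label{lem:iso}
Every compact set $A\su\HH^d$ with $|A|>0$ carries a probability measure $\nu$ such that, for all $a\ge0$,
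\[
\iint e^{-h\,\dist(x,x')/2}\,\one\{\dist(x,x')\le a\}\,\nu(\mathrm dx)\nu(\mathrm dx')\le\frac{\kappa_ha/2+C}{|A|}.
\]
Here $C$ depends only on $d$.
\end{lemma}

\begin{proof}
For $\bar x$ in the projection of $A$ to $\R^h$, let $y(\bar x)$ be the smallest height of a point of $A$ above $\bar x$. Let $\tilde\nu$ be the image of the measure $h^{-1}y(\bar x)^{-h}\dd\bar x$ under $\bar x\mapsto(\bar x,y(\bar x))$. Its mass $m$ is the volume of the region above this graph, so $|A|\le m<\infty$.

Let $s=\dist(x,x')\le a$ and $t=\|\bar x-\bar x'\|$. By \eqref{eq:dist},
\[
e^a\ge e^s\ge2\cosh s-1\ge\frac{t^2+\frac34\max\{y,y'\}^2}{yy'}.
\]
It follows that $(yy')^{-h}e^{-hs/2}\le\frac12(J(y,t)+J(y',t))$, where
\[
J(y,t):=y^{-h}\big(t^2+\tfrac34y^2\big)^{-h/2}\one\{t\le ye^{a/2}\}+2e^{ha/2}t^{-2h}\one\{t>ye^{a/2}\}.
\]
Indeed, if $t\le\min\{y,y'\}e^{a/2}$, we use $(yy')^{-h/2}\le\frac12(y^{-h}+y'^{-h})$. Otherwise we use $(yy')^{-h/2}\le e^{ha/2}t^{-h}$. In polar coordinates,
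\[
\int_{\R^h}J(y,\|\bar x\|)\dd\bar x\le y^{-h}(h\kappa_ha/2+C).
\]
Hence the double integral with respect to $\tilde\nu$ is at most $m(\kappa_ha/2+C)$. Take $\nu:=\tilde\nu/m$.
\end{proof}

\section{Proof of Proposition \ref{pr:mom}}\label{sec:mom}

We first bound $\P(\om\su\EE)$ in terms of a capacity of $\om$. We then split $\om$ into small clusters, which produce the right-hand side of \eqref{eq:mom}, and a remainder, which contributes a factor $e^{o(zu)}$.

\begin{lemma}[H\"older-type inequality]\label{lem:hol}
Let $A_1,\dots,A_n$ be Borel sets of the same volume $w\in(0,\infty)$. Let $a_1,\dots,a_n>0$ satisfy $\sum_ja_j|A_i\cap A_j|\le w$ for every $i$. Then
\[
\P\big(\PP(A_i)\le k-1\text{ for all }i\big)\le\P\big(\Po(w)\le k-1\big)^{a_1+\dots+a_n}.
\]
\end{lemma}

\begin{proof}
Let $g\colon\HH^d\to[0,1]$ be integrable, let $g_i$ be its average over $A_i$, and put $Q:=\sum_ia_ig_i^2$. By Cauchy--Schwarz and $2g_ig_j\le g_i^2+g_j^2$,
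\[
wQ=\int g\sum_ia_ig_i\one_{A_i}\le\|g\|_2\Big(\sum_{i,j}a_ia_jg_ig_j|A_i\cap A_j|\Big)^{1/2}\le\|g\|_2\sqrt{wQ}.
\]
Thus $wQ\le\int g^2$. Applying this to $g^{j/2}$ and using Jensen's inequality gives $w\sum_ia_ig_i^j\le\int g^j$ for all $j\ge2$. By the power series of $\psi$,
\[
w\sum_ia_i\psi(g_i)\le\int\psi(g).
\]
Given $b_1,\dots,b_n\in(0,1]$, choose $g=1-\prod_ib_i^{a_i\one_{A_i}}$. Then $\int\psi(g)=\int g+w\sum_ia_i(1-g_i)\log b_i$. Since $\psi(t)\ge(1-t)\log b+1-b$ for all $b>0$, we obtain
\begin{equation}\label{eq:drift}
\int\Big(1-\prod_ib_i^{a_i\one_{A_i}(x)}\Big)\dd x\ge w\sum_ia_i(1-b_i).
\end{equation}

Give the points of $\PP$ independent uniform birth times in $[0,1]$, and let $\PP_t$ consist of the points born by time $t$. For $\eps>0$, the function
\[
\phi_t(j):=\eps+\P\big(j+\Po((1-t)w)\le k-1\big)
\]
is nonincreasing in $j$ and satisfies $\partial_t\phi_t(j)=w(\phi_t(j)-\phi_t(j+1))$. Put
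\[
Y_t:=\prod_i\phi_t(\PP_t(A_i))^{a_i},\qquad b_i:=\frac{\phi_t(\PP_t(A_i)+1)}{\phi_t(\PP_t(A_i))}\in(0,1].
\]
The forward equation and \eqref{eq:drift} give
\[
\frac{\mathrm d}{\mathrm dt}\E Y_t=\E\Big[Y_t\Big(w\sum_ia_i(1-b_i)-\int\Big(1-\prod_ib_i^{a_i\one_{A_i}(x)}\Big)\dd x\Big)\Big]\le0.
\]
Hence $\E Y_1\le\E Y_0$, and we let $\eps\downarrow0$.
\end{proof}

We apply the lemma to balls whose tops have been removed. This hardly changes their volume, but it shortens the range over which they overlap, and it is the reason for the square root in $\ell$. For $x=(\bar x,y)$, let $B^*(x)$ be the part of $B_r(x)$ at heights at most $L^2y$. Its volume $v^*$ does not depend on $x$. By Lemmas \ref{lem:geo}(i) and \ref{lem:poi},
\[
\theta(v-v^*)\le C\theta\sqrt v/L\to0,\qquad v^*\sim v,\qquad p^*:=\P(\Po(v^*)\le k-1)\sim p.
\]
The kernel $\rho(x,x'):=|B^*(x)\cap B^*(x')|/v^*$ is continuous and positive semidefinite. It satisfies $\rho(x,x)=1$ and $\rho\le(1+o(1))\rho_0$.

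Suppose that $B^*(x)$ meets $B^*(x')$ and that $y\le y'$. A common point has height between $y'e^{-r}$ and $L^2y$. Hence $y'\le L^2e^ry$, and $\|\bar x-\bar x'\|^2\le4L^2e^ryy'$ by \eqref{eq:sec}. With \eqref{eq:dist} and Lemma \ref{lem:geo}(iii), this shows that
\begin{equation}\label{eq:ker}
\rho(x,x')\le(c_d+o(1))\,e^{-h\,\dist(x,x')/2}\,\one\{\dist(x,x')\le r+\log(6L^2)\}.
\end{equation}

For a finite measure $\mu$ and a finite set $\om$, define the potential, the energy and the capacity by
\begin{gather*}
U_\mu(x):=\int\rho(x,x')\,\mu(\mathrm dx'),\qquad\En(\mu):=\int U_\mu\dd\mu,\\
\cp(\om):=\max_{\mu}\big(2\mu(\om)-\En(\mu)\big),
\end{gather*}
where the maximum is over nonnegative measures on $\om$. Let $\mu_\om$ be a maximizer. The first-order conditions say that $U_{\mu_\om}\ge1$ on $\om$, with equality on the support of $\mu_\om$. Thus the atoms of $\mu_\om$ are at most $1$, and
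\[
\mu_\om(\om)=\En(\mu_\om)=\cp(\om)\le\#\om.
\]
The capacity is monotone, and it is subadditive because $\rho\ge0$. A point has capacity $1$, and a pair $\{x,x'\}$ has capacity $2/(1+\rho(x,x'))$. If $U_\mu\ge t>0$ on $\om$, then $\cp(\om)\le\En(\mu)/t^2$ by Cauchy--Schwarz. Lemma \ref{lem:hol}, with the atoms of $\mu_\om$ as weights, gives
\begin{equation}\label{eq:cap}
\P(\om\su\EE)\le(p^*)^{\cp(\om)}\le(p^*/p)^{\#\om}\,p^{\cp(\om)}.
\end{equation}

We write $F^b$ for the closed $b$-neighborhood of a compact set $F$.

\begin{lemma}[Level sets of potentials]\label{lem:lev}
Let $\mu$ be finitely supported, let $t>0$, and put $F:=\{U_\mu\ge t\}$. Suppose that $m:=\En(\mu)/t^2\le uL^{30}$. Then, uniformly in $\mu$, $t$, $x$ and $b\ge1$,
\begin{enumerate}
\item[(i)] $|F|\le m\big((\gamma_d+o(1))\ell+C\log L\big)$;
\item[(ii)] $|F^b|\le Ce^{hb}m(\ell+\log L+b)$;
\item[(iii)] $|F\cap B_b(x)|\le Cmb$.
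\end{enumerate}
\end{lemma}

\begin{proof}
The set $F$ is compact. By Cauchy--Schwarz, every probability measure on $F$ has energy at least $1/m$. Hence (iii) follows from \eqref{eq:ker} and Lemma \ref{lem:iso} with $a=2b$.

For (i) and (ii), let $b\ge0$ and assume $|F^b|>0$. Let $\nu$ be the measure that Lemma \ref{lem:iso} provides for $F^b$, and let $\pi\colon F^b\to F$ be a measurable nearest-point map. Put $a:=2\ell/h+C_0\log L+2b$ with a large constant $C_0$. We claim that $\rho(\pi x,\pi x')\le1/(mL)$ whenever $\dist(x,x')>a$. If $\ell=\log\sqrt k$, then $a-2b\ge r+\log(6L^2)$ because $v\le C(k+L)$, so the kernel vanishes. If $\ell=\log u$, then \eqref{eq:ker} bounds it by $1/(uL^{31})$. This proves the claim. Applying the energy bound to the image of $\nu$ under $\pi$, we get
\[
\frac1m\le(c_d+o(1))\,e^{hb}\,\frac{\kappa_ha/2+C}{|F^b|}+\frac1{mL}.
\]
Since $c_d\kappa_h/h=\gamma_d$, both (i) and (ii) follow.
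\end{proof}

For $\eta\in(0,1/2]$ and a finite set $T$, define the container
\[
A_\eta(T):=\{x\in\HH^d:\cp(T\cup\{x\})\le\cp(T)+\eta^2\}.
\]

\begin{lemma}[Containers]\label{lem:con}
We have $A_\eta(T)\su\{U_{\mu_T}\ge1-\eta\}$. Moreover, for all finite sets $T\su\om$ there is $S\su\om\sm T$ with $\eta^2\#S\le\cp(\om)$ and $\om\su A_\eta(T\cup S)$.
\end{lemma}

\begin{proof}
Let $a:=(1-U_{\mu_T}(x))_+$. The test measure $\mu_T+a\delta_x$ shows that $\cp(T\cup\{x\})\ge\cp(T)+a^2$, which gives the first claim. For the second, choose $S$ to maximize $\cp(T\cup S)-\eta^2\#S$.
\end{proof}

Increasing $\sigma$ can only increase the left-hand side of \eqref{eq:mom}, so we assume $\sigma\ge(\log L)^2$. Then $\rho\le L^{-20}$ at distances larger than $\sigma$. Put $\sigma':=\sqrt{\sigma L}$, so that $\sigma=o(\sigma')$ and $\sigma'=o(L)$. For finite sets $R,R'$, let
\[
D(R,R'):=\big(\{U_R\ge L^{-13}\}\cup R'\big)^{2\sigma'},\qquad J(R,R'):=\En(R)+\#R'.
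\]
Note that $J(R,R')\ge\#R+\#R'$.

\begin{lemma}[Decomposition]\label{lem:dec}
Every set $\om$ of $n$ points can be split into some of its $\sigma$-components $G_1,\dots,G_j$, each of diameter at most $\sigma'$, and a remainder $\om^+$, such that
\begin{equation}\label{eq:dec}
\cp(\om)\ge\cp(\om^+)+\sum_i\cp(G_i)-8n/L^2,
\end{equation}
and such that there are disjoint sets $R,R'\su\om^+$ with
\begin{equation}\label{eq:root}
\om^+\su D(R,R'),\qquad J(R,R')\le10(\sigma/\sigma')\,\cp(\om^+)+2n/L^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $R\su\om$ to maximize
\[
\#\{x\in\om:U_R(x)\ge L^{-13}\}-L^2\En(R).
\]
Comparison with the empty set gives $\En(R)\le n/L^2$. Call $x\in\om$ \emph{covered} if $U_R(x)\ge L^{-13}$. Let $G_1,\dots,G_j$ be the $\sigma$-components that have diameter at most $\sigma'$ and contain no covered point. Let $\om^-$ be their union and $\om^+:=\om\sm\om^-$. The points of $R$ are covered, so $R\su\om^+$.

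\smallskip
\emph{Step 1: long-range contributions.} Let $U^{\rm far}_\mu(x)$ be the contribution to $U_\mu(x)$ from distances larger than $\sigma$. For $\om'\su\om$, let $X(\om')$ be the set of uncovered $x\in\om$ with $U^{\rm far}_{\mu_{\om'}}(x)>L^{-2}$. We claim that
\begin{equation}\label{eq:far}
\#X(\om')\le n/L^2.
\end{equation}
Form a random set $Q$ by keeping each $x'\in\om'$ independently with probability $L^{-10}\mu_{\om'}(\{x'\})$. Then $\E\,\En(Q)\le2nL^{-10}$. For $x\in X(\om')$, the variable $U_Q^{\rm far}(x)$ has mean at least $L^{-12}$, and its variance is at most $L^{-20}$ times its mean. By Chebyshev's inequality, it is at least $L^{-13}$ with probability at least $1/2$. Comparing the maximizer $R$ with $R\cup Q$ therefore gives
\[
\tfrac12\#X(\om')\le L^2\,\E\Big[2\sqrt{\En(R)\En(Q)}+\En(Q)\Big]\le4nL^{-4},
\]
which proves \eqref{eq:far}.

\smallskip
\emph{Step 2: proof of \eqref{eq:dec}.} Write $\mu^\pm:=\mu_{\om^\pm}$ and $X:=X(\om^-)\cup X(\om^+)$. The restriction of $\mu^-$ to $G_i$ has energy at most $\mu^-(G_i)$, and its potential is at least $1-L^{-2}$ on $G_i\sm X$. By subadditivity,
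\[
\mu^-(G_i)\ge(1-L^{-2})^2\cp(G_i\sm X)\ge\cp(G_i)-\#(G_i\cap X)-2L^{-2}\#G_i.
\]
Let $\mu$ be the restriction of $\mu^-$ to $\om^-\sm X$. We have $\En(\mu)\le\mu(\om)$, and $U_{\mu^+}\le L^{-2}$ on $\om^-\sm X$. Hence the test measure $\mu+\mu^+$ gives
\[
\cp(\om)\ge\cp(\om^+)+\mu^-(\om^-)-\#X-2n/L^2.
\]
Since $\#X\le2n/L^2$, the last two displays imply \eqref{eq:dec}.

\smallskip
\emph{Step 3: proof of \eqref{eq:root}.} Consider the points of $\om^+$ that are at distance more than $\sigma'$ from every covered point. Let $R'$ be a maximal subset of them with mutual distances larger than $2\sigma'$. Then $\om^+\su D(R,R')$ and $R\cap R'=\emptyset$.

The $\sigma$-component of any $x\in R'$ has diameter larger than $\sigma'$, so it leaves $B_{\sigma'/2}(x)$. For every integer $i\ge0$ with $(2i+1)\sigma\le\sigma'/2$, it thus contains a point whose distance from $x$ lies in $(2i\sigma,(2i+1)\sigma]$. Choosing one such point for every $i$ and $x$, we obtain a set $\om'\su\om^+$ of at least $\#R'\,\sigma'/(5\sigma)$ uncovered points with mutual distances larger than $\sigma$. Every $x'\in\om'\sm X(\om')$ satisfies $\mu_{\om'}(\{x'\})\ge1-L^{-2}\ge1/2$. By \eqref{eq:far}, it follows that $\#\om'\le2\cp(\om^+)+n/L^2$. This gives \eqref{eq:root}.
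\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mom}]
Put $z':=ze^{14/L}p^*/p$, so that $z'\sim z$. We use three elementary properties of $\Pi_z$. First, $\Pi_z(\om\su A)\le e^{z|A|}$. Second, $t^{\#\om}\Pi_z(\mathrm d\om)=\Pi_{tz}(\mathrm d\om)$. Third, by the multinomial theorem,
\begin{equation}\label{eq:split}
\int\sum_{\om=\om_1\sqcup\dots\sqcup\om_j}F(\om_1,\dots,\om_j)\,\Pi_z(\mathrm d\om)=\int F\dd\Pi_z^{\otimes j}.
\end{equation}

We begin with the small clusters and show that
\begin{equation}\label{eq:light}
\Theta:=\int\one\{G\ne\emptyset,\ \diam(G)\le\sigma'\}\,p^{\cp(G)}\,\Pi_{z'}(\mathrm dG)\le(1+o(1))zu.
\end{equation}
Fix $\delta>0$ and single out a point $x\in G$. The sets of diameter at most $\delta$ contribute at most $z'|W|p\,e^{z'|B_\delta|}$. For the other sets, Lemma \ref{lem:geo}(iii) and the formula for the capacity of a pair give $(1-3c_0)\cp(G)\ge1$ with some $c_0=c_0(\delta)>0$. Apply Lemma \ref{lem:con} with $T=\{x\}$ and $\eta=1/2$. We obtain $S\su G\sm\{x\}$ with $\#S\le4\cp(G)$ and
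\[
G\su A:=A_{1/2}(S\cup\{x\})\cap B_{\sigma'}(x).
\]
By Lemma \ref{lem:lev}(iii), $z'|A|\le C\sigma'\cp(G)\le c_0L\,\cp(G)$. Therefore
\[
p^{\cp(G)}\le p^{1+c_0}\,p^{c_0\#S/4}\,e^{-z'|A|}.
\]
Using \eqref{eq:split}, integrate first over $G\sm(S\cup\{x\})\su A$, then over $S\su B_{\sigma'}(x)$, and finally over $x$. The result is at most
\[
z'|W|p^{1+c_0}\exp\big(z'p^{c_0/4}|B_{\sigma'}|\big)=o(zu).
\]
Since $z$ is bounded and $\delta$ is arbitrary, \eqref{eq:light} follows.

Now choose $\beta>0$ with $z\gamma_d\ell\le(1-4\beta)L$, and then $\eta\in(0,1/2]$ with $(1-4\beta)(1-\eta)^{-2}\le1-3\beta$. Decompose a set $\om$ of $n\le Ku$ points by Lemma \ref{lem:dec}, and put $\Gamma:=\cp(\om^+)$. Lemma \ref{lem:con} yields $S\su\om^+\sm(R\cup R')$ with $\om^+\su A:=A_\eta(R\cup R'\cup S)$. By that lemma, Lemma \ref{lem:lev}(i) and \eqref{eq:root},
\[
\eta^2\#S\le\Gamma,\qquad z'|A|\le(1-2\beta)L\Gamma,\qquad3J(R,R')\le\beta\Gamma+6n/L^2.
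\]
Combining these bounds with \eqref{eq:cap} and \eqref{eq:dec}, we find that
\[
\alpha^{\cc_\sigma(\om)}\P(\om\su\EE)\le(z'/z)^n\,p^{3J(R,R')}\,p^{\beta\eta^2\#S}\,e^{-z'|A|}\prod_{i\le j}\alpha p^{\cp(G_i)}.
\]
We sum over all splittings of $\om$ into $R$, $R'$, a set $S\su D(R,R')$, a subset of $A$, and an unordered family of nonempty sets of diameter at most $\sigma'$. Then we apply \eqref{eq:split}. The unordered family contributes $e^{\alpha\Theta}$, and the integral over subsets of $A$ is cancelled by $e^{-z'|A|}$. Hence the left-hand side of \eqref{eq:mom} is at most
\[
e^{\alpha\Theta}\iint\one\{\En(R)\le Ku\}\,p^{3J(R,R')}\exp\big(z'p^{\beta\eta^2}|D(R,R')|\big)\,\Pi_{z'}(\mathrm dR)\,\Pi_{z'}(\mathrm dR').
\]
Since $z\ell=O(L)$ and $\sigma'=o(L)$, Lemma \ref{lem:lev}(ii) gives $z'|D(R,R')|\le e^{o(L)}J(R,R')$. The integrand is therefore at most $p^{2(\#R+\#R')}$, and the double integral is at most $\exp(2z'|W|p^2)=e^{o(zu)}$. Together with \eqref{eq:light}, this proves \eqref{eq:mom}.
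\end{proof}

\section{Proof of Proposition \ref{pr:lap}}\label{sec:lap}

In this section $\zeta\to\infty$, so Proposition \ref{pr:mom} applies to every fixed $z$. We show that the volume of $\EE$ is essentially deterministic at speed $u$, and that inserting a point rarely affects the other exceedances. The Mecke equation then gives a differential equation for the Laplace functional.

Since $\ell=o(L)$, Lemma \ref{lem:poi} and passing to subsequences allow us to assume that one of the following holds:
\begin{enumerate}
\item[(A)] $\log k=o(L)$, and hence $\log v=o(L)$;
\item[(B)] $L=O(\log k)$, and hence $k\to\infty$, $u=k^{o(1)}$, $\theta=k^{-1/2+o(1)}$ and $|W|=k^{O(1)}$.
\end{enumerate}
We will also use the bound
\begin{equation}\label{eq:half}
\sum_{n\le2t}t^n/n!\ge e^t/2,\qquad t>0,
\end{equation}
which is Markov's inequality for $\Po(t)$.

\begin{lemma}[Concentration of the volume]\label{lem:conc}
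For all $s\in\R$ and $\eps>0$, the event that $|\{x\in W:M(x,\PP)>s\}|$ differs from $e^{-s}u$ by more than $\eps u$ is negligible.
\end{lemma}

\begin{proof}
After shifting the threshold, we may take $s=0$. By \eqref{eq:mom1} and \eqref{eq:half}, we have $\P(|\EE|\ge(1+\eps)u)\le2e^{-(\eps-o(1))zu}$ for every fixed $z$. This settles the upper deviations.

For the lower deviations we combine a differential inequality with positive association, in the spirit of \cite{BP,Jan}. Let $m:=\lceil\eps/\theta\rceil$ and
\[
Y:=\int_W\min\big\{1,(k-\PP(B_r(x)))_+/m\big\}\dd x\le|\EE|.
\]
Lemma \ref{lem:poi} gives $\E Y\ge|W|\,\P(\Po(v)\le k-m)\ge(1-2\eps)u$. Let $Y^x$ be the value of $Y$ after adding a point at $x\in\HH^d$. Then
\[
0\le Y-Y^x\le Q_x:=(\theta/\eps)\,|\EE\cap B_r(x)|.
\]
The variables $Y^x$ and $Q_x$ are bounded decreasing functions of $\PP$. In both cases (A) and (B), we have $\E Q_x\le(\theta/\eps)\min\{u,pv\}\to0$.

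Next we show that $\int\E Q_x^2\dd x=o(u)$. Lemma \ref{lem:hol}, applied to two balls with weights $1/(1+\rho_0)$, gives
\[
\P(x,x'\in\EE)\le p^{2/(1+\rho_0(x,x'))}\le p\,e^{-cL\min\{\dist(x,x'),1\}}.
\]
Moreover, by Lemma \ref{lem:geo}(ii) and (iii),
\begin{align*}
\int_W\int_W\rho_0(x,x')\dd x\dd x'&\le C\sum_{1\le j\le2r+1}\min\big\{|W|,e^{-hj/2}|W|^2\big\}\\
&\le C|W|\min\{r,\log|W|\}\le CL|W|,
\end{align*}
where we used $\min\{r,\log|W|\}\le C(\ell+L)$. We treat distances below and above $1$ separately. Since $\theta^2v\asymp L$ and $d\ge2$,
\begin{align*}
\int\E Q_x^2\dd x&=\frac{\theta^2v}{\eps^2}\int_W\int_W\rho_0(x,x')\,\P(x,x'\in\EE)\dd x\dd x'\\
&\le CLu\big(L^{-d}+Le^{-cL}\big)=o(u).
\end{align*}

We now use two standard results. By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, bounded increasing functions of $\PP$ are nonnegatively correlated. The covariance identity \cite[Theorem 20.2]{LP} states that
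\[
\mathrm{Cov}(F,G)=\int\int_0^1\E[D_xF\cdot P_aD_xG]\dd a\dd x
\]
whenever $F$, $G$, $DF$ and $DG$ are square integrable. Here $D_x$ is the add-one difference operator. The operator $P_a$ averages over keeping each point with probability $a$ and adding an independent Poisson process of intensity $1-a$. It preserves monotonicity and is a contraction on $L^2$.

Let $\phi(t):=\E e^{-tY}$ for $t\ge0$. We have $0\le D_xe^{-tY}\le tQ_xe^{-tY^x}$. Since $e^{-tY^x}$ is increasing and $Q_xP_aQ_x$ is decreasing,
\[
\phi'(t)+\phi(t)\,\E Y=-\mathrm{Cov}(e^{-tY},Y)\le t\int\E\big[e^{-tY^x}\big]\,\E Q_x^2\dd x.
\]
By the Harris--FKG and Jensen inequalities,
\[
\phi(t)\ge\E\big[e^{-tY^x}e^{-tQ_x}\big]\ge\E\big[e^{-tY^x}\big]e^{-t\E Q_x}.
\]
Hence $(\log\phi)'(t)\le-\E Y+o(u)$, locally uniformly in $t$. Markov's inequality now gives $\P(|\EE|\le(1-3\eps)u)\le e^{-t\eps u+o(u)}$ for every fixed $t$.
\end{proof}

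Fix $f$ as in Proposition \ref{pr:lap} and $\eps\in(0,1)$. For $x\in W$, put
\[
\Delta(x):=\sum_{x'\in\PP\cap W,\ x'\ne x}\Big(f\big(M(x',\PP\cup\{x\})\big)-f\big(M(x',\PP\sm\{x\})\big)\Big),
\]
and let $\mathcal D:=\{x\in\EE:|\Delta(x)|>\eps\}$. Whether $x\in\mathcal D$ depends only on $x$ and $\PP\sm\{x\}$.

\begin{lemma}[Interactions are negligible]\label{lem:int}
For every $K>0$, the event that $N\le Ku$ and $\max\{|\mathcal D|,\PP(\mathcal D)\}\ge\eps u$ is negligible.
\end{lemma}

\begin{proof}
\emph{Case (A).} Choose $s_1$ such that $f$ is constant on $[s_1,\infty)$, and define $r'$ by $|B_{r'}|=v+s_1/\theta$. Then $\sigma:=2r'=o(L)$. Every $x\in\mathcal D$ has a \emph{partner}, meaning a point $x'\in\PP\cap W\sm\{x\}$ with $\dist(x,x')\le r'$ and $x'\in\EE(\PP\sm\{x\})$. We apply Proposition \ref{pr:mom} with a fixed $z>1$, with $\alpha=1/z$, and with $3z$ in place of $K$. Its right-hand side is then at most $e^{2u}$.

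Suppose that $N\le Ku$ and $|\mathcal D|\ge\eps u$. Then $\mathcal D\sm\PP$ is covered by at most $Ku$ balls of radius $r'$, so all its finite subsets satisfy $\cc_\sigma\le Ku$. By \eqref{eq:mom}, Fubini's theorem and \eqref{eq:half}, this event has probability at most $2z^{Ku}e^{-z\eps u}e^{2u}$.

Suppose instead that $\PP(\mathcal D)\ge\eps u$. Let $\om$ consist of $\lceil\eps u\rceil$ points of $\PP\cap\mathcal D$ together with one partner for each. Then $\om\su\EE(\PP\sm\om)$, $\eps u\le\#\om\le3u$ and $\cc_\sigma(\om)\le\#\om/2$. By \eqref{eq:mecke}, this event has probability at most $z^{-\eps u/2}e^{2u}$. Since $z$ is arbitrary, both events are negligible.

\smallskip
\emph{Case (B).} For fixed $x'$, the volumes $V_j(x',\PP)$, $j\ge1$, are the arrival times of a unit-rate Poisson process. By the Mecke equation, the probability that $V_{k+1}(x',\PP)-V_{k-1}(x',\PP)>k^{1/4}$ for some $x'\in\PP\cap W$ is at most $|W|(1+k^{1/4})e^{-k^{1/4}}$. So this event is negligible. Outside it, adding or deleting a point changes each mark by at most $\theta k^{1/4}<1$. In particular, only the $N$ points with positive mark contribute to $\Delta(x)$. If $N\le Ku$, then $|\Delta(x)|\le CKu\theta k^{1/4}\to0$ uniformly in $x$, and $\mathcal D$ is empty.
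\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lap}]
For $t\in[0,1]$, let
\[
Z(t):=\E\big[e^{tS_f}\one\{N\le Ku\}\big],\qquad f_t:=fe^{tf}.
\]
In this proof, constants may depend on $f$ but not on $K$, $\eps$ or $t$. For $K\ge2$ we have $Z(t)\ge e^{-Cu}$, because $\P(N\le2u)\ge1/2$.

Let $\GG$ be the event that $N\le(K-1)u$, that $\max\{|\mathcal D|,\PP(\mathcal D)\}\le\eps u$, and that
\[
\sup_{t\in[0,1]}\Big|\int_Wf_t(M(x,\PP))\dd x-u\int f_t\dd\tau\Big|\le\eps u.
\]
The functions $f_t$ can be approximated uniformly by step functions on a common finite grid that vanish on $(-\infty,1]$. By Lemma \ref{lem:conc}, the last condition thus fails only on a negligible event. Lemma \ref{lem:int} and \eqref{eq:tail} now give, for $K\ge3$,
\[
\P(\GG^c)\le e^{-uI_\infty(K-1)/2}.
\]
Also $\E|\EE|^2\le2e^{2u}$ by \eqref{eq:mom1}. Since $I_\infty$ grows superlinearly, Cauchy--Schwarz shows that, for all $K$ above a bound depending only on $f$,
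\begin{equation}\label{eq:bad}
e^{\|f\|_\infty Ku}\,\E\big[(Ku+|\EE|)\one_{\GG^c}\big]=o(Z(t))
\end{equation}
uniformly in $t$.

In $Z'(t)=\E[S_fe^{tS_f}\one\{N\le Ku\}]$, we split the sum in the first factor according to whether $x\in\mathcal D$. By \eqref{eq:bad}, the points in $\mathcal D$ contribute $O(\eps u)Z(t)$. By the Mecke equation, the other points contribute
\[
\E\int_{\EE\sm\mathcal D}f_t(M(x,\PP))\,e^{tS_f+t\Delta(x)}\,\one\{N^x\le Ku\}\dd x,
\]
where $N^x\le N+1$ is the value of $N$ after adding $x$. The integrand is bounded in absolute value by $\|f\|_\infty e^{\|f\|_\infty Ku}$, so \eqref{eq:bad} disposes of $\GG^c$. On $\GG$, the indicator equals $1$ and the integral equals $e^{tS_f}u(\int f_t\dd\tau+O(\eps))$. One more application of \eqref{eq:bad} gives
\[
(\log Z)'(t)=u\Big(\int fe^{tf}\dd\tau+O(\eps)\Big).
\]
Integrate over $t\in[0,1]$, use $1/2\le Z(0)\le1$, and let $\eps\downarrow0$.
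\end{proof}

\section{Proof of Proposition \ref{pr:low}}\label{sec:low}

In this section the windows are thick and $\zeta$ is bounded. Thus $L=O(\ell)$, and $\ell$ and $k$ diverge. By Lemma \ref{lem:poi}, we have $\theta=k^{-1/2+o(1)}$, $v\sim k$ and $L\sim\theta^2v/2$. We will insert points into $\PP$, and we leave room for them by means of the margins
\[
m_1:=\sqrt v/L,\qquad m_2:=L^{1/4}\sqrt v.
\]
The first step shows that volume can be added to $\EE$ at a cost of $\zeta$ per unit.

\begin{lemma}[Cost of a condensate]\label{lem:cond}
Fix $w,\delta>0$. There are sets $A\su W$ with $|A|=O(u)$ such that $A':=\{x\in A:\PP(B_r(x))\le k-1-m_2\}$ satisfies
\[
\P(|A'|\ge wu)\ge e^{-(1+\delta)\zeta wu}.
\]
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, and then $T$ with $(1+\eps)(1-T^{-h})>1$. Define $b$ by $b^h/h=(1+\eps)wu$. After applying an isometry, we may assume that $W$ contains $A:=[0,b]^h\times[1,T]$. Note that $|A|/(wu)$ is a constant larger than $1$.

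Put $\Lambda:=2(1-\eps)\ell/h$ and $b':=\sqrt Te^{\Lambda/2}$. Since $\ell\le\log u$, we have $b'=o(b)$. Since $\ell\le\log\sqrt k$, we have $e^{\Lambda-r}\le1$. Define
\[
g(\bar x,y):=\frac{(1+\eps)\theta v}{\kappa_he^{hr}\Lambda}\,(ye^r)^{h/2}\,\one\big\{\bar x\in[-b',b+b']^h,\ e^{-r}\le y\le e^{\Lambda-r}\big\}.
\]
Then $\sup g\le C\theta k^{(1-\eps)/2}\to0$. Let $\mathbb Q$ be the law of a Poisson process with intensity $1-g$. By \eqref{eq:vol}, its relative entropy with respect to the law of $\PP$ is
\begin{equation}\label{eq:ent}
\int\psi(g)\sim\frac12\int g^2\sim\frac{(1+\eps)^2\theta^2v^2b^h}{2\kappa_h^2e^{hr}\Lambda}\sim\frac{(1+\eps)^2}{1-\eps}\,\frac L{\gamma_d\ell}\,\frac{b^h}h=\frac{(1+\eps)^3}{1-\eps}\,\zeta wu.
\end{equation}

Let $x\in A$ and $e^{\sqrt\Lambda-r}\le y\le e^{\Lambda-r}$. By \eqref{eq:sec}, the section of $B_r(x)$ at height $y$ has radius between $(1-o(1))\sqrt{ye^r}$ and $b'$. Integrating over these heights gives
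\[
\int_{B_r(x)}g\ge(1+\eps-o(1))\theta v,
\]
uniformly in $x\in A$. Under $\mathbb Q$, the number of points in $B_r(x)$ is therefore Poisson with mean at most $k-1-\eps\theta v/2$. Both $m_2$ and $\sqrt v$ are $o(\theta v)$, so Chebyshev's inequality gives $\mathbb Q(x\in A')\to1$ uniformly in $x\in A$. Markov's inequality for $|A\sm A'|$ then yields $\mathbb Q(|A'|\ge wu)\to1$.

Finally, the entropy inequality states that $\mathbb Q(F)\log(1/\P(F))\le\int\psi(g)+\log2$ for every event $F$. Since $\zeta u\to\infty$, the lemma follows from \eqref{eq:ent} when $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:low}]
Let $w\ge0$ be the limit of $q/(1+z)-1$. Put
\[
n_1:=\lfloor zu\rfloor,\qquad n_2:=\lfloor wzu\rfloor,\qquad n:=n_1+n_2.
\]
Suppose first that $w>0$. Then $z=\zeta$ for large $\la$. Fix $\delta>0$ and take $A$ and $A'$ from Lemma \ref{lem:cond}.

Consider tuples that consist of $n_1$ points of type 1 in $W\sm A$ and $n_2$ points of type 2 in $A$. Call such a tuple \emph{sparse} if each point of type $i$ has at most $m_i$ other points of the tuple within distance $r$. Suppose that a sparse tuple is added to $\PP$. All its points are then exceedances, provided that those of type 2 lie in $A'$ and those of type 1 satisfy $\PP(B_r(x))\le k-1-m_1$. All these events are decreasing in $\PP$. Since $\theta(m_1+1)\to0$, Lemma \ref{lem:poi} shows that each event of the latter kind has probability $(1-o(1))p$.

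Let $\pi(A')$ be the proportion of sparse tuples in $(W\sm A)^{n_1}\times(A')^{n_2}$. Since $|W\sm A|p\sim u$, the Mecke equation and the Harris--FKG inequality give
\begin{equation}\label{eq:plant}
\E\binom Nn\ge\frac{((1-o(1))u)^{n_1}}{n_1!}\,\frac{(wu)^{n_2}}{n_2!}\,\E\big[\pi(A')\one\{|A'|\ge wu\}\big].
\end{equation}

We claim that $\pi(A')\ge e^{-o(n)}$, uniformly over $A'\su A$ with $|A'|\ge wu$. Fix $\eps>0$ and put $n_i':=\lceil(1+\eps)n_i\rceil$. Sample $n_1'$ uniform points in $W\sm A$ and $n_2'$ uniform points in $A'$, all independently. By Lemma \ref{lem:geo}(ii), independent uniform points of two sets $F$ and $F'$ are within distance $r$ with probability at most $C\sqrt{v/(|F||F'|)}$. Since $n=O(u)$, the expected number of other sampled points within distance $r$ is at most $C\sqrt{vp}=o(m_1)$ for a point of type 1. For a point of type 2, it is at most $C\sqrt v=o(m_2)$.

By Markov's inequality, with probability at least $1/2$, at most $\eps n_i$ points of each type $i$ exceed their margin. In that case the sample contains a sparse tuple. A union bound gives
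\[
\pi(A')\binom{n_1'}{n_1}\binom{n_2'}{n_2}\ge\frac12.
\]
As $\eps$ is arbitrary, the claim follows.

By \eqref{eq:plant}, Lemma \ref{lem:cond} and Stirling's formula,
\[
z^n\,\E\binom Nn\ge\exp\big(zu+wzu-(1+\delta)wzu-o(zu)\big).
\]
Letting $\delta\downarrow0$ proves the proposition for $w>0$. If $w=0$, the same argument applies with $A=\emptyset$ and without points of type 2.
\end{proof}

\end{document}
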